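\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\QB}{\mathbf{Q}}
\newcommand{\qB}{\mathbf{q}}
\newcommand{\eB}{\mathbf{e}}
\newcommand{\Dx}{|\nabla|}
\newcommand{\pt}{\partial}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\VMO}{\mathrm{VMO}_{\mathrm{loc}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
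\newtheorem*{remarks*}{Remarks}

\begin{document}

\title[Traveling Half-Wave Maps of Arbitrary Energy]{On Traveling Waves of Arbitrary Energy for Half-Wave Maps into $\Ss^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the traveling waves of the half-wave maps equation
$$
\pt_t \uu + \uu \wedge \Dx \uu = 0
$$
on the line with target $\Ss^2$. The wave may rotate uniformly about an axis, and we assume neither finite energy, nor decay, nor periodicity. For velocities $|v|<1$ we treat all profiles of locally vanishing mean oscillation. The non-rotating waves are given by meromorphic inner functions, and the rotating waves are explicit sums of at most two plane waves in a stereographic coordinate. Examples with a logarithmic spiral show that the local assumption cannot be dropped. For $|v| \geq 1$ we treat all measurable profiles, and only constants and rotating plane waves occur. This extends the Lenzmann--Schikorra classification of traveling solitary waves and settles a problem of Lenzmann on waves of infinite energy.
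\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the {\bf half-wave maps equation}
\be \tag{H-WM} \label{eq:hwm}
\pt_t \uu + \uu \wedge \Dx \uu = 0
\ee
for maps $\uu : \R \times \R \to \Ss^2 \subset \R^3$, where $\Dx = (-\pt_x^2)^{1/2}$. It is a Hamiltonian system with the scale-invariant energy $E[\uu] = \frac 1 2 \int_\R \uu \cdot \Dx \uu \, dx$. Our aim is to find all solutions that move rigidly, by a translation of the line combined with a rotation of the sphere.

The waves $\QB(x-vt)$ of {\em finite energy} were classified by Lenzmann and Schikorra \cite{LeSc}. For $|v|<1$ the profile runs along a circle of radius $\sqrt{1-v^2}$ and is parametrized by a finite Blaschke product. For $|v| \geq 1$ it is constant. These waves had been derived in the physics literature by Zhou and Stone \cite{ZhSt}. The case $v=0$ is that of the half-harmonic maps of Da Lio and Rivi\`ere \cite{DaRi}; those with values in a circle were classified by Millot and Sire \cite{MiSi}.

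Much has been learned since. G\'erard and Lenzmann found a Lax pair \cite{GeLe-18}, recast it in terms of Toeplitz operators \cite{GeLe-24}, and constructed the global flow in the energy space on the torus \cite{GeLe-T} and on the line \cite{GeLe-R}; see also Tang and Tian \cite{TaTi}. Besides soliton resolution, the paper \cite{GeLe-R} proves that the finite-energy traveling waves of this flow are rational and have quantized energy, for every Grassmannian target. Explicit multi-solitons were obtained from a pole ansatz in \cite{BeKlLa,Ma}.

These classification results leave out two kinds of waves. The first are waves of {\em infinite energy}. The example $(\sqrt{1-v^2} \cos x, \sqrt{1-v^2} \sin x, v)$ appears in \cite{LeSc}, and Lenzmann \cite[Section 3.1]{Le} posed the problem of showing that such maps give all infinite-energy traveling waves up to symmetries. The periodic waves in \cite{ZhSt} show that the list must be longer, so the problem is to find the right list. The second are {\em rotating} waves, which include the ordinary spin waves of a ferromagnet. For them the profile equation is no longer conformally invariant, and we will see that the profile need not lie on a circle.

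We classify both kinds, for all velocities and all frequencies of rotation, with no condition at spatial infinity. Locally we need less than $H^{1/2}$-regularity when $|v|<1$, and nothing at all when $|v| \geq 1$. The proofs do not rely on the finite-energy classification, and so they also give a new proof of it.

\section{Classification of Traveling Waves}

Let $\eB = (0,0,1)$ and let $\mathsf{R}_\theta$ be the rotation about $\eB$ by the angle $\theta$. A {\bf traveling wave} with velocity $v \in \R$ and frequency $\omega \in \R$ is a solution of \eqref{eq:hwm} of the form
$$
\uu(t,x) = \mathsf{R}_{-\omega t} \, \QB(x-vt).
$$
The choice of axis is no restriction. The profile $\QB : \R \to \Ss^2$ has to satisfy
\be \label{eq:P}
\QB \wedge \Dx \QB - v \pt_x \QB + \omega \, \QB \wedge \eB = 0.
\ee
This equation makes sense for every measurable $\QB : \R \to \Ss^2$. Let $\QB^e$ be the Poisson extension of $\QB$ to the upper half-plane $\C_+$, and put $\QB_y = \QB^e(\cdot + \im y)$, so that $\Dx \QB_y = -\pt_y \QB_y$. We call $\QB$ a {\bf weak solution} of \eqref{eq:P} if
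\be \label{eq:weak}
\QB_y \wedge \Dx \QB_y - v \pt_x \QB_y + \omega \, \QB_y \wedge \eB \to 0 \quad \mbox{in $\mathcal{D}'(\R)$ as $y \to 0^+$}.
\ee
The left side always has a limit, as the proof of Proposition \ref{prop:point} shows. For $\QB \in H^{1/2}_\loc$ this is the usual notion of weak solution, by Lemma \ref{lem:calculus}.

We write $\QB \in \VMO$ if the mean oscillation of $\QB$ over intervals $I$ tends to zero as $|I| \to 0$, uniformly for $I$ in any fixed bounded set. This class contains all continuous maps and all maps in $H^{1/2}_\loc$. We identify $\R^3$ with $\C \times \R$ and set
$$
Z = Q_1 + \im Q_2, \qquad w = \frac{Z}{1+Q_3}.
$$
Thus $w$ is the {\bf stereographic coordinate} of $\QB$. Equation \eqref{eq:P} has the symmetries
\be \label{eq:sym}
(\QB, v, \omega) \mapsto \big( (\overline{Z}, -Q_3), v, -\omega \big), \qquad (\QB, v, \omega) \mapsto \big( \QB(-\,\cdot), -v, \omega \big).
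\ee
The first one replaces $w$ by $1/w$, and it allows us to assume $\omega \geq 0$.

\begin{thm}[Classification for $|v|<1$] \label{thm:small}
Let $|v|<1$, $\omega \geq 0$ and $\QB \in \VMO(\R;\Ss^2)$.
\begin{itemize}
\item[(i)] If $\omega = 0$, then $\QB$ is a weak solution of \eqref{eq:P} if and only if
$$
\QB(x) = \mathsf{R} \left( \sqrt{1-v^2} \, \Theta(x), \, v \right)
$$
for some $\mathsf{R} \in SO(3)$ and some {\bf meromorphic inner function} $\Theta$ on $\C_+$.
\item[(ii)] If $\omega > 0$, then $\QB$ is a weak solution of \eqref{eq:P} if and only if either $\QB \equiv -\eB$ or $\QB$ has the stereographic coordinate
\be \label{eq:two}
w(x) = \frac{ \sqrt{1-c_1^2} \, e^{\im (k_1 x + \theta_1)} + \sqrt{1-c_2^2} \, e^{\im (k_2 x + \theta_2)} }{c_1 - c_2}, \qquad k_j = \frac{\omega}{c_j - v},
\ee
for some $-1 \leq c_2 < v < c_1 \leq 1$ and $\theta_1, \theta_2 \in \R$.
\end{itemize}
\end{thm}

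\begin{remarks*}
1) An inner function is a bounded holomorphic function on $\C_+$ with unimodular boundary values. It is called meromorphic if it continues analytically across $\R$. Equivalently (see \cite[Chapter II]{Ga}),
$$
\Theta(z) = e^{\im \theta} e^{\im k z} \prod_n \eps_n \frac{z - z_n}{z - \overline{z}_n}.
$$
Here $\theta \in \R$ and $k \geq 0$. The finitely or infinitely many $z_n \in \C_+$ have no accumulation point in $\C$ and satisfy $\sum_n \Im z_n/(1+|z_n|^2) < \infty$, and the $\eps_n$ are unimodular convergence factors. Part (i) thus gives the full list in Lenzmann's problem. The energy is finite exactly when $k=0$ and the product is finite, which is \cite[Theorem 1]{LeSc}.

2) The solution of \eqref{eq:hwm} that belongs to \eqref{eq:two} is
$$
w(t,x) = \frac{1}{c_1-c_2} \sum_{j=1}^2 \sqrt{1-c_j^2} \; e^{\im k_j (x - c_j t) + \im \theta_j}.
$$
It is an exact linear superposition of two plane waves with phase velocities $c_1$ and $c_2$. If both amplitudes are non-zero, then $\QB$ does not lie on a circle. If moreover $k_1/k_2$ is irrational, its image is dense in a zone between two parallels.

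3) For $\omega \neq 0$, a profile in Theorem \ref{thm:small} that has finite energy, or a limit at $+\infty$ or at $-\infty$, equals $\pm \eB$. So there are no rotating solitary waves and no rotating domain walls in $\VMO$.

4) The theorem also classifies the traveling waves on the torus $\R/2\pi\mathbb{Z}$. In (i), $\Theta$ is then a finite Blaschke product in $e^{\im x}$. In (ii), each $k_j$ with non-zero amplitude is an integer. These periodic waves are rational in $e^{\im x}$, and solutions of that kind are studied in \cite{BeKlLa,GeLe-T}. The point here is that there are no other waves.
\end{remarks*}

For large velocities no regularity assumption is needed.

\begin{thm}[Classification for $|v| \geq 1$] \label{thm:large}
Let $|v| \geq 1$ and $\omega \in \R$, and let $\QB : \R \to \Ss^2$ be measurable.
\begin{itemize}
\item[(i)] If $\omega = 0$, then $\QB$ is a weak solution of \eqref{eq:P} if and only if it is constant.
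\item[(ii)] If $\omega \neq 0$, then $\QB$ is a weak solution of \eqref{eq:P} if and only if either $\QB \equiv \pm \eB$ or $\QB$ is a {\bf plane wave}
\be \label{eq:plane}
\QB(x) = \left( \sqrt{1-c^2} \, e^{\im (kx+\theta)}, \, c \right), \qquad |c|<1, \quad k \neq 0, \quad \theta \in \R,
\ee
with $|k| c = vk + \omega$.
\end{itemize}
\end{thm}

One may ask whether Theorem \ref{thm:small} also holds for all measurable maps. It does not, for any $|v|<1$.

\begin{thm}[Singular Waves for $|v|<1$] \label{thm:spiral}
For every $v$ with $0<|v|<1$ there are $b>0$ and $0<|c|<1$ such that
$$
\QB(x) = \left( \sqrt{1-c^2} \, e^{\im b \log |x|}, \, c \sgn x \right)
$$
is a weak solution of \eqref{eq:P} with $\omega=0$. For $v=0$, the map $\QB(x) = (\sgn x) \, \eB$ is a weak solution for every $\omega$.
\end{thm}

\begin{remark*}
The spirals do not lie in a plane. For $0<s<1$ and $1<p<\infty$, all these examples belong to $W^{s,p}_\loc$ when $sp<1$, whereas $W^{s,p}_\loc \subset \VMO$ when $sp \geq 1$. Hence the hypothesis of Theorem \ref{thm:small} is optimal on this scale. We do not classify the solutions outside $\VMO$ for $|v|<1$, and we do not know whether any exist when $v \omega \neq 0$.
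\end{remark*}

\subsection{Comments on the Proofs}
The proof in \cite{LeSc} views $\QB^e$ as a minimal disk and shows that it is flat. This cannot work for \eqref{eq:two}. Instead we follow \cite{GeLe-18,GeLe-24} in writing $\QB$ as a Hermitian matrix $U$ and using Toeplitz operators with symbol $U$. In \cite{GeLe-R}, the finite-energy waves are characterized by the fact that the discrete spectrum of this operator is $\{v\}$. Without finite energy there is no a priori reason for the spectrum in $(-1,1)$ to be discrete, and the main work is to overcome this.

We factorize $\lambda - U$ for $\lambda>1$ and show that the factor solves a linear differential equation in $\C_+$, with parameter $1/(\lambda-v)$. This equation resembles the spectral problem of the Heisenberg ferromagnet \cite{Ta}. The idea of reducing a nonlocal profile equation to a complex differential equation goes back to Amick and Toland \cite{AmTo}. The factor can now be continued in $\lambda$ in two ways: by a Toeplitz resolvent, and by the differential equation. For $\omega=0$, comparing the two gives the result at once. For $\omega>0$, we use solutions that decay at $\im \infty$ to continue across the spectrum. A monotonicity argument then leaves at most one pole on each side of $v$. These poles are the numbers $c_1$ and $c_2$ in \eqref{eq:two}.

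Theorem \ref{thm:large} follows from the maximum principle for an explicit subharmonic function, which is a pointwise substitute for the Pohozaev identity in \cite{LeSc}. Another subharmonic function gives the step from $\VMO$ to $H^{1/2}_\loc$ in Appendix \ref{sec:reg}.

\subsection*{Definitions and Notations}
We write $z = x + \im y$, $\pt = \frac 1 2 (\pt_x - \im \pt_y)$ and $\pb = \frac 1 2 (\pt_x + \im \pt_y)$. A prime denotes the derivative of a holomorphic function of $z$. The Poisson kernel $P_z(s) = y/(\pi |s-z|^2)$ satisfies $|\pt P_z| = P_z/(2y)$. Functions in Hardy spaces are identified with their boundary values. Matrices carry the Frobenius norm, $e_1, e_2$ is the standard basis of $\C^2$, and $E_{jk} = e_j e_k^*$. For a matrix or vector function of $\lambda \in \C$ we set $h^\#(\lambda) = h(\overline{\lambda})^*$. Throughout, $\kappa = \omega/2$ and $\sigma = \mathrm{diag}(1,-1)$.

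\section{A Pointwise Form of the Profile Equation}

\subsection{Preliminaries}
For $\mathbf{a} \in \R^3$ let
$$
\tau(\mathbf{a}) = \begin{pmatrix} a_3 & a_1 + \im a_2 \\ a_1 - \im a_2 & -a_3 \end{pmatrix}, \quad \mbox{so that} \quad \tau(\mathbf{a}) \tau(\mathbf{b}) = (\mathbf{a} \cdot \mathbf{b}) I - \im \tau (\mathbf{a} \wedge \mathbf{b}).
$$
The eigenvalues of $\tau(\mathbf{a})$ are $\pm |\mathbf{a}|$, and rotations of $\R^3$ correspond to conjugations by unitary matrices. We will use the following form of Liouville's theorem.

\begin{lemma} \label{lem:liou}
Let $Y$ be a holomorphic matrix function on $\C_+$ with $|Y(z)| \lesssim (1+|z|+1/y)^n$ for some $n$ and $Y(\im y) = o(y)$ as $y \to \infty$. Then $Y(\cdot + \im y)$ has a limit $Y_0$ in $\mathcal{S}'(\R)$ as $y \to 0^+$. If $Y_0 + Y_0^* = 0$, then $Y$ is a constant skew-Hermitian matrix.
\end{lemma}

\begin{proof}
By the Paley--Wiener--Schwartz theorem, $Y_0$ exists, determines $Y$, and has Fourier transform supported in $[0,\infty)$. If $Y_0 = -Y_0^*$, this support also lies in $(-\infty,0]$. Then $Y$ is a polynomial, and it is constant because $Y(\im y) = o(y)$.
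\end{proof}

Let $\QB : \R \to \Ss^2$ be measurable, and set $U = \tau(\QB)$ and $U^e = \tau(\QB^e)$. We write
$$
U^e = A + A^*
$$
with $A$ holomorphic and traceless. This fixes $A$ up to a traceless skew-Hermitian constant. Since $A' = \pt U^e$ and $U^e$ is bounded and harmonic,
\be \label{eq:growth}
|A'(z)| \lesssim 1/y, \qquad |A(z)| \lesssim 1 + |\log y| + \log(1+|x|).
\ee
By M.~Riesz's theorem, $A$ belongs to every Hardy space $H^p$, $p<\infty$, with respect to harmonic measure. So $A$ and $A^2$ are the Poisson integrals of their boundary values. For fixed $z$ we abbreviate $\widetilde{A}(s) = A(s) - A(z)$, and we define
$$
g(z) = 1 - |\QB^e(z)|^2, \qquad \Gamma(z) = \int_\R \widetilde{A}^* \widetilde{A} \, P_z \, ds = \int_\R A^* A \, P_z \, ds - A(z)^* A(z).
$$
Note that $U - U^e(z) = \widetilde{A} + \widetilde{A}^*$, that $\int (U - U^e(z))^2 P_z \, ds = g I$, and that $\int \widetilde{A}^2 P_z \, ds = 0$. Hence
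\be \label{eq:Gamma}
\Gamma \geq 0, \qquad \tr \Gamma = g, \qquad \pt \pb \Gamma = -A'^* A'.
\ee
By Fatou's theorem, $g(x+\im y) \to 0$ as $y \to 0^+$ for a.\,e.~$x$. Finally, we introduce
\be \label{eq:J}
J = \pt \Gamma + (U^e - v) A' = \int_\R (U - v) \widetilde{A} \, \pt P_z \, ds.
\ee
The two expressions agree because the integrals of $\widetilde{A}$, $\widetilde{A}^2$ and $\widetilde{A}^* \widetilde{A}$ against $\pt P_z$ equal $A'(z)$, $0$ and $\pt \Gamma(z)$, respectively.

\begin{prop}[Pointwise Form] \label{prop:point}
A measurable map $\QB : \R \to \Ss^2$ is a weak solution of \eqref{eq:P} if and only if the constant in $A$ can be chosen such that
\be \label{eq:point}
J = \im \kappa [\sigma, A] = \im \omega \begin{pmatrix} 0 & A_{12} \\ -A_{21} & 0 \end{pmatrix} \quad \mbox{in $\C_+$}.
\ee
\end{prop}

\begin{proof}
By \eqref{eq:Gamma} and $\pb U^e = A'^*$, the function $J$ is holomorphic. By \eqref{eq:J}, we have $|J| \lesssim 1/y$. Thus Lemma \ref{lem:liou} applies to $Y = J - \im \kappa [\sigma, A]$. From
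$$
U^e A' + A'^* U^e = \tfrac 1 2 \pt_x (U^e)^2 - \tfrac{\im}{2} [U^e, \pt_y U^e]
$$
we obtain
$$
Y + Y^* = \tau \big( \QB_y \wedge \Dx \QB_y - v \pt_x \QB_y + \omega \, \QB_y \wedge \eB \big) + \pt_x \big( \Gamma - \tfrac 1 2 g I \big).
$$
The last term tends to zero in $\mathcal{D}'(\R)$ as $y \to 0^+$, by dominated convergence. So \eqref{eq:weak} holds if and only if $Y$ is a constant skew-Hermitian matrix. Since $J \to 0$ as $y \to \infty$, such a constant has zero diagonal, and it vanishes if $\omega=0$. If $\omega \neq 0$, we remove it by adding an off-diagonal skew-Hermitian constant to $A$.
\end{proof}

For a weak solution we always choose $A$ such that \eqref{eq:point} holds.

\subsection{The Explicit Solutions}

\begin{lemma} \label{lem:easy}
If $|v|<1$ and $\Theta$ is an inner function, then $\QB = (\sqrt{1-v^2} \, \Theta, v)$ is a weak solution of \eqref{eq:P} with $\omega=0$. For any $v$ and $\omega$, the plane wave \eqref{eq:plane} is a solution if and only if $|k|c = vk+\omega$.
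\end{lemma}

\begin{proof}
In the first case take $A = \frac v 2 \sigma + Z E_{12}$ with $Z = \sqrt{1-v^2} \, \Theta$. Then $\Gamma = (1-v^2-|Z|^2) E_{22}$ and $(U^e-v) A' = \overline{Z} Z' E_{22}$, so $J=0$. For a plane wave, $\Dx \QB = |k| (\QB - c \eB)$ and $\pt_x \QB = k \, \eB \wedge \QB$. So the left side of \eqref{eq:P} equals $(|k|c - vk - \omega) \, \eB \wedge \QB$.
\end{proof}

\begin{lemma}[Two-Phase Waves] \label{lem:two}
Let $\QB$ have the stereographic coordinate
$$
w(x) = a_1 e^{\im (k_1 x + \theta_1)} + a_2 e^{\im (k_2 x + \theta_2)} \quad \mbox{with $a_1, a_2 > 0$ and $k_1 > 0 > k_2$}.
$$
There is a unique pair $-1<c_2<c_1<1$ with $a_j = \sqrt{1-c_j^2}/(c_1-c_2)$. Given $v, \omega \in \R$, the map $\QB$ solves \eqref{eq:P} if and only if $k_j (c_j - v) = \omega$ for $j=1,2$. In that case $\omega>0$.
\end{lemma}

\begin{proof}
An elementary computation shows that the pair is
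$$
c_1 = \frac{1-a_1^2+a_2^2}{\delta}, \qquad c_2 = -\frac{1+a_1^2-a_2^2}{\delta},
$$
where $\delta>0$ and $\delta^2 = (1-a_1^2+a_2^2)^2 + 4a_1^2 = (1+a_1^2-a_2^2)^2 + 4a_2^2$.

Let $\qB(\phi_1,\phi_2) \in \Ss^2$ have the coordinate $a_1 e^{\im \phi_1} + a_2 e^{\im \phi_2}$, and write $\pt_j = \pt/\pt \phi_j$. Fix $\phi_2$ and put $b = a_2 e^{\im \phi_2}$. The disk $|w-b|<a_1$ corresponds to the spherical cap $\mathbf{n} \cdot \qB > c_1$, where $\mathbf{n} = \delta^{-1} (2b, 1+a_1^2-a_2^2)$ is a unit vector. A rotation taking $\mathbf{n}$ to $\eB$ acts on $w$ as a M\"obius transformation, which maps this disk onto a disk centered at $0$. After this rotation, $\qB$ therefore equals $(\sqrt{1-c_1^2} \, \mathcal{B}(e^{\im \phi_1}), c_1)$ for an automorphism $\mathcal{B}$ of the unit disk. Lemma \ref{lem:easy} gives the first of the identities
$$
\qB \wedge |\pt_1| \qB = c_1 \pt_1 \qB, \qquad \qB \wedge |\pt_2| \qB = -c_2 \pt_2 \qB,
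$$
and the second follows by exchanging the two indices.

Next, $(\pt_1+\pt_2) \qB = \eB \wedge \qB$. So the Fourier modes $(n_1,n_2)$ of $\qB$ satisfy $|n_1+n_2| \leq 1$, and hence $n_1 n_2 \leq 0$. For such modes $|n_1 k_1 + n_2 k_2| = k_1 |n_1| - k_2 |n_2|$. Thus $\Dx$ acts on $\QB(x) = \qB(k_1 x + \theta_1, k_2 x + \theta_2)$ as $k_1 |\pt_1| - k_2 |\pt_2|$, and the left side of \eqref{eq:P} equals
$$
\sum_{j=1}^2 \big( k_j (c_j - v) - \omega \big) \pt_j \qB.
$$
The vectors $\pt_1 \qB$ and $\pt_2 \qB$ are linearly independent unless $\phi_1 - \phi_2 \in \pi \mathbb{Z}$. This proves the equivalence. Finally, $\omega (1/k_1 - 1/k_2) = c_1 - c_2 > 0$ forces $\omega>0$.
\end{proof}

Let $|v|<1$ and $\omega>0$. By Lemma \ref{lem:easy}, the plane wave solutions with $k>0$ are exactly the maps \eqref{eq:two} with $c_2=-1$ and $c_1 = c<1$. Those with $k<0$ are the maps \eqref{eq:two} with $c_1=1$ and $c_2=-c>-1$. The choice $c_1=1$, $c_2=-1$ gives $\QB \equiv \eB$. The only constant solutions for $\omega \neq 0$ are $\pm \eB$. Together with Lemmas \ref{lem:easy} and \ref{lem:two}, this proves the ``if'' parts of Theorems \ref{thm:small} and \ref{thm:large}.

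\section{Proving the Classification for $|v|<1$}

In this section $|v|<1$, $\omega \geq 0$, and $\QB \in \VMO$ is a weak solution of \eqref{eq:P}. By Proposition \ref{prop:reg}, the entries of $U$ belong to the algebra $\mathcal{X} = L^\infty(\R) \cap H^{1/2}_\loc(\R)$. We set
$$
X(z) = A'(z) + \im \kappa \sigma, \qquad \mu = \frac{1}{\lambda - v}.
$$
For $a \in \C_+$, let $\Psi(\mu;z,a)$ solve $\pt_z \Psi = \mu X \Psi$ in $\C_+$ with $\Psi(\mu;a,a) = I$. This matrix is invertible and entire in $\mu$.

\subsection{Spectral Factorization}
We use the following case of the factorization theorem of Wiener--Masani and Helson--Lowdenslager \cite{WiMa,HeLo}. {\em If $H$ is a bounded measurable Hermitian matrix function on $\R$ with $H \geq \eps I$ for some $\eps>0$, then there is a holomorphic matrix function $F$ on $\C_+$, bounded and with bounded inverse, such that $F^* H F = I$ a.\,e.~on $\R$.} For each $\lambda>1$ we fix such a function $F = F_\lambda$ with
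\be \label{eq:fact}
F^* (\lambda - U) F = I \quad \mbox{a.\,e.~on $\R$}.
\ee
By Lemma \ref{lem:Freg}, the entries of $F$ and $F^{-1}$ belong to $\mathcal{X}$.

\begin{lemma} \label{lem:lax}
For each $\lambda>1$ there is a constant skew-Hermitian matrix $Y$ such that
$$
(\lambda - v) F' = X F + F Y \quad \mbox{in $\C_+$}.
$$
\end{lemma}

\begin{proof}
Define $Y = F^{-1} ((\lambda-v) F' - XF)$. This function is holomorphic and $|Y| \lesssim 1 + 1/y$. The computations on the boundary that follow are justified by Lemma \ref{lem:calculus}.

The boundary value of $X$ is $X_0 = \frac 1 2 \pt_x U + \frac{\im}{2} (\Dx U + \omega \sigma) \in H^{-1/2}_\loc$. From $U^2=I$ and \eqref{eq:P} we get
$$
X_0 + X_0^* = \pt_x U, \qquad U X_0 + X_0^* U = \tfrac{\im}{2} [U, \Dx U + \omega \sigma] = v \, \pt_x U.
$$
Therefore
\be \label{eq:alg}
(\lambda - U) X_0 + X_0^* (\lambda - U) = (\lambda - v) \, \pt_x U.
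\ee
Products of entries of $F^{-1}$ and $F$ are bounded holomorphic functions with boundary values in $\mathcal{X}$, so they converge in $H^{1/2}_\loc$ as $y \to 0^+$. Since $F^{-1} = F^* (\lambda-U)$ on $\R$, the boundary value of $Y$ is
$$
Y_0 = (\lambda - v) F^* (\lambda - U) \pt_x F - F^* (\lambda - U) X_0 F.
$$
Differentiating \eqref{eq:fact} gives $F^* (\lambda-U) \pt_x F + \pt_x F^* (\lambda-U) F = F^* (\pt_x U) F$. Together with \eqref{eq:alg}, this shows $Y_0 + Y_0^* = 0$. Now apply Lemma \ref{lem:liou}.
\end{proof}

\subsection{Continuation in the Spectral Parameter}
Let $a \in \C_+$. In $L^2(\R, P_a \, ds; \C^2)$, let $\mathcal{H}_a$ be the subspace of Hardy class functions that vanish at $a$, and let $\Pi_a$ be the orthogonal projection onto it. Evaluation at any point of $\C_+$ is continuous on $\mathcal{H}_a$, and $|f'(a)| \leq \|f\|/(2 \Im a)$. We define
$$
T_a f = \Pi_a (U f) \quad \mbox{for $f \in \mathcal{H}_a$}, \qquad B_a \xi = \Pi_a (U \xi) \quad \mbox{for $\xi \in \C^2$}.
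$$
Both operators have norm at most one, and $T_a$ is self-adjoint. For $\lambda$ in the connected set $\Omega = \C \setminus [-1,1]$ we define the matrices
\begin{align*}
M(\lambda;z,a) \xi & = \xi + \big( (\lambda - T_a)^{-1} B_a \xi \big)(z), \\
G(\lambda;a) & = \pt_z M(\lambda;z,a) \big|_{z=a}, \\
W(\lambda;a) & = \lambda - U^e(a) - B_a^* (\lambda - T_a)^{-1} B_a.
\end{align*}
They are holomorphic in $\lambda$, and $W^\# = W$. With $\Im W = (W - W^*)/(2\im)$, we have
\be \label{eq:bounds}
|G(\lambda;a)| \lesssim \frac{1}{\Im a \cdot \mathrm{dist}(\lambda,[-1,1])}, \qquad \Im W \geq \Im \lambda \quad \mbox{if $\Im \lambda>0$}.
\ee
By the spectral theorem, the entries of $M-I$ and of $G$ are {\bf Cauchy transforms} $\int (\lambda-s)^{-1} d\nu(s)$ of finite complex measures on $[-1,1]$. We will often use the following consequence of the Stieltjes inversion formula.

\smallskip
\noindent (C) {\em If a Cauchy transform continues holomorphically across an open interval, then its measure vanishes on that interval. In particular, if it continues holomorphically to the complement of a finite set, then it is a sum of simple poles.}

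\begin{lemma} \label{lem:res}
For $\lambda>1$ we have
$$
M(\lambda;z,a) = F(z) F(a)^{-1}, \quad G(\lambda;z) = F'(z) F(z)^{-1}, \quad W(\lambda;a) = \big( F(a) F(a)^* \big)^{-1}.
$$
Consequently $\pt_z M(\lambda;z,a) = G(\lambda;z) M(\lambda;z,a)$ for all $\lambda \in \Omega$, and $G$ is holomorphic on $\Omega \times \C_+$.
\end{lemma}

\begin{proof}
Let $\varphi = F F(a)^{-1} \xi$, so that $\varphi - \xi \in \mathcal{H}_a$. By \eqref{eq:fact}, $(\lambda-U) \varphi = (F^*)^{-1} F(a)^{-1} \xi$ is the boundary value of a bounded anti-holomorphic function. So it is orthogonal to $\mathcal{H}_a$. This means $(\lambda - T_a)(\varphi - \xi) = B_a \xi$, which gives the first two formulas. Integrating $(\lambda-U) \varphi$ against $P_a$ gives the third. The differential equation follows by analytic continuation in $\lambda$. It shows that $G = (\pt_z M) M^{-1}$ is holomorphic near $z=a$.
\end{proof}

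\subsection{Proof of Theorem \ref{thm:small} (i)}
Let $\omega=0$, so that $X = A'$. The matrix $Y$ in Lemma \ref{lem:lax} is then $O(1/y)$, and hence zero. By Lemma \ref{lem:res}, $M(\lambda;z,a) = \Psi(\mu;z,a)$ for $\lambda>1$. The right side is holomorphic for all $\lambda \neq v$. By (C), it is therefore an affine function of $\mu$. In particular its coefficient of $\mu^2$ vanishes:
$$
\int_a^z A'(\zeta) \int_a^\zeta A'(\zeta') \, d\zeta' \, d\zeta = 0.
$$
Differentiating in $z$ and $a$, we find
\be \label{eq:nil}
A'(z) A'(a) = 0 \quad \mbox{for all $z, a \in \C_+$}.
\ee

Constant maps have the asserted form, so assume $A'(a) \neq 0$ for some $a$. This matrix is nilpotent by \eqref{eq:nil}. After a rotation of $\QB$, it is a multiple of $E_{12}$. Then \eqref{eq:nil} says that the first column of $A'(z)$ vanishes. Since $\tr A' = 0$, we get $A' = A_{12}' E_{12}$. Thus $Q_3$ is constant, and $Z$ extends to a non-constant bounded holomorphic function. The matrix $\Gamma$ is diagonal, so the $(1,2)$-entry of \eqref{eq:point} reads $(Q_3 - v) Z' = 0$. Hence $Q_3 = v$, and $\Theta = Z/\sqrt{1-v^2}$ is inner.

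Finally, $1 - |\Theta|^2 = g/(1-v^2)$ tends to zero as $y \to 0^+$, locally uniformly in $x$, by \eqref{eq:gVMO}. By Schwarz reflection, $\Theta$ continues analytically across $\R$. \hfill $\Box$

\subsection{Rationality in the Rotating Case}
From now on $\omega>0$. We define $N$ on $\Omega \times \C_+$ by
\be \label{eq:Ndef}
\im \kappa N(\lambda;z) = X(z) - (\lambda - v) G(\lambda;z).
\ee
By \eqref{eq:growth} and \eqref{eq:bounds},
\be \label{eq:Ninf}
N(\lambda;z) = \sigma + O(1/y), \quad \mbox{locally uniformly in $\lambda \in \Omega \cup \{ \infty \}$}.
\ee
For $\lambda>1$, Lemmas \ref{lem:lax} and \ref{lem:res} give
\be \label{eq:NF}
N(\lambda;z) = F(z) \Sigma F(z)^{-1},
\ee
where $\Sigma = \im Y/\kappa$ is Hermitian and independent of $z$. By \eqref{eq:Ninf}, its eigenvalues are $\pm 1$. The following identities hold for $\lambda>1$ by Lemma \ref{lem:res}, and hence on $\Omega$:
\be \label{eq:Nid}
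N^2 = I, \quad \tr N = 0, \quad WN = N^\# W, \quad N(\lambda;z) M(\lambda;z,a) = M(\lambda;z,a) N(\lambda;a).
\ee
The last one gives $\pt_z N = [G,N] = \mu [X,N]$. Therefore
\be \label{eq:Ntrans}
N(\lambda;z) = \Psi(\mu;z,a) \, N(\lambda;a) \, \Psi(\mu;z,a)^{-1}.
\ee
The next result is the core of the proof.

\begin{prop}[At Most Two Poles] \label{prop:poles}
The function $N(\cdot\,;z)$ continues meromorphically to $\C \setminus \{v\}$. It has at most one pole $\lambda_1$ in $(v,1]$ and at most one pole $\lambda_2$ in $[-1,v)$. These poles are simple and do not depend on $z$.
\end{prop}

\begin{proof}
By \eqref{eq:Ntrans}, the existence of the continuation, its poles and their orders do not depend on $z$. Let $D$ be an open disk centered on $\R$ whose closure lies in $\{ \Re \lambda > v \}$. On $D$, the number $\mu$ is bounded and $\Re \mu$ has a positive lower bound.

\subsubsection*{Step 1: An eigenvector of $N$ is holomorphic on $D$}
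A family of lines spanned by vectors $(1,\rho(y))^T$ is transported by $\Psi$ along the imaginary axis if and only if
$$
\frac{d\rho}{dy} = \omega \mu \rho + \mathcal{E}(y,\rho), \qquad \mathcal{E}(y,\rho) = \im \mu \big( A_{21}' - 2 A_{11}' \rho - A_{12}' \rho^2 \big)(\im y).
$$
The bounded solutions on $[y_0,\infty)$ are the solutions of
$$
\rho(y) = -\int_y^\infty e^{-\omega \mu (s-y)} \mathcal{E}(s,\rho(s)) \, ds.
$$
By \eqref{eq:growth}, for all large $y_0$ the right side is a contraction of the closed unit ball of $C_b([y_0,\infty))$, uniformly in $\lambda \in D$. Its fixed point $\rho(\lambda,y)$ is holomorphic in $\lambda \in D$ and is $O(1/y)$ uniformly on $D$.

For $\lambda \in D \cap \Omega$, the line $\ker (N(\lambda;\im y) - I)$ is transported by $\Psi$, by \eqref{eq:Ntrans}. It tends to $\C e_1$ as $y \to \infty$, by \eqref{eq:Ninf}. By uniqueness, it is spanned by $(1,\rho(\lambda,y))^T$ for large $y$, and then for all $y \geq y_0$.

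\subsubsection*{Step 2: Its image under $W$ is holomorphic on $D$}
Fix $a = \im y$ with $y \geq y_0$. Write $\rho(\lambda) = \rho(\lambda,y)$, and put
$$
\xi(\lambda) = (1,\rho(\lambda))^T, \qquad f(\lambda) = (\lambda - T_a)^{-1} B_a \xi(\lambda) \in \mathcal{H}_a \quad \mbox{for $\lambda \in D \cap \Omega$}.
$$
By \eqref{eq:Nid}, the function $\varphi = \xi + f = M(\lambda;\cdot\,,a) \xi$ satisfies $N \varphi = \varphi$. Hence $\varphi' = G \varphi = \mu (X - \im \kappa) \varphi$, and so
$$
f(\lambda)(z) = e^{-\im \kappa \mu (z-a)} \Psi(\mu;z,a) \xi(\lambda) - \xi(\lambda).
$$
Thus $f(\lambda)(z)$ continues holomorphically to $D$ for each fixed $z$.

We claim that $f$ does so as a function with values in $\mathcal{H}_a$. Let $\mathsf{E}$ be the spectral measure of $T_a$. Let $\mathcal{I}$ be an open interval with closure in $D$, and set
$$
b = \mathsf{E}(\mathcal{I}) B_a e_1 + \int_{\mathcal{I}} \rho(s) \, d\mathsf{E}(s) B_a e_2.
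$$
Then
$$
f(\lambda) - (\lambda - T_a)^{-1} b = (\lambda - T_a)^{-1} \mathsf{E}(\R \setminus \mathcal{I}) B_a \xi(\lambda) + \int_{\mathcal{I}} \frac{\rho(\lambda) - \rho(s)}{\lambda - s} \, d\mathsf{E}(s) B_a e_2,
$$
and the right side is holomorphic across $\mathcal{I}$ with values in $\mathcal{H}_a$. So for each $z$, the Cauchy transform $((\lambda - T_a)^{-1} b)(z)$ continues across $\mathcal{I}$. By (C), we get $b(z) = (\mathsf{E}(\mathcal{I}) b)(z) = 0$. Hence $b=0$, which proves the claim. It follows that
$$
\eta(\lambda) = W(\lambda;a) \xi(\lambda) = (\lambda - U^e(a)) \xi(\lambda) - B_a^* f(\lambda)
$$
continues holomorphically to $D$.

\subsubsection*{Step 3: A formula for $N$}
Let $d_y = \eta^\# \xi = \xi^\# W \xi$. This scalar function is holomorphic on $D$, and $d_y^\# = d_y$. By \eqref{eq:Nid},
$$
\eta^\# N = \xi^\# W N = (N \xi)^\# W = \eta^\#.
$$
The projection $\frac 1 2 (I+N)$ has range $\C \xi$, and it fixes $\eta^\#$ when acting from the right. Therefore
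\be \label{eq:proj}
d_y(\lambda) \, \big( I + N(\lambda;\im y) \big) = 2 \, \xi(\lambda) \, \eta^\#(\lambda).
\ee

\subsubsection*{Step 4: Counting the zeros of $d_y$}
On $D$ we have $|W| \lesssim 1/|\Im \lambda|$ uniformly in $y$, and so
$$
|d_y(\lambda)| \lesssim \frac{1}{|\Im \lambda|}, \qquad |d_y(\lambda) - W_{11}(\lambda;\im y)| \lesssim \frac{1}{y \, |\Im \lambda|}.
$$
On a circle in $D$ with real diameter $[s_1,s_2]$, we have $|(\lambda-s_1)(\lambda-s_2)| = (s_2-s_1) |\Im \lambda|$. The maximum principle for $(\lambda-s_1)(\lambda-s_2) d_y$ thus shows that the family $(d_y)$ is locally bounded on $D$. By Montel's theorem, $d_y \to d$ locally uniformly along some sequence $y \to \infty$.

The limit satisfies $d^\# = d$. By \eqref{eq:bounds}, it satisfies $\Im d(\lambda) \geq \Im \lambda$ when $\Im \lambda>0$. So $d$ has no zeros off the real axis, and on $D \cap \R$ it is real with derivative at least one. Hence $d$ has at most one zero in $D$, counted with multiplicity. By Hurwitz's theorem, the same is true of $d_y$ on any given compact subset of $D$, for $y$ far enough along the sequence. By \eqref{eq:proj}, $N$ is meromorphic on $D$ and has at most one pole in this compact set, counted with its order.

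The disks $D$ exhaust the half-plane $\Re \lambda>v$, so the assertion holds there. For $\Re \lambda<v$ we use the eigenvalue $-1$ and the vectors $(\rho,1)^T$. The linear term in the equation for $\rho$ is then $-\omega \mu \rho$, and $\Re (-\mu)>0$. The rest of the proof is the same, with $-\kappa$, $I-N$ and $W_{22}$ in place of $\kappa$, $I+N$ and $W_{11}$.
\end{proof}

\begin{lemma} \label{lem:rat}
There are bounded holomorphic matrix functions $N_j$ on $\C_+$ such that
$$
N(\lambda;z) = \sigma + \sum_j \frac{N_j(z)}{\lambda - \lambda_j},
$$
where the sum runs over the poles from Proposition \ref{prop:poles}. Moreover, $X(z) = \im \kappa N(v;z)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ndef}, the Cauchy transform $G(\cdot\,;z)$ is holomorphic away from $v$ and the $\lambda_j$. By (C), it is a sum of simple poles. Hence $N(\cdot\,;z)$ is rational and regular at $v$ and at $\infty$. Since $M \to I$ as $\lambda \to \infty$, the value $N(\infty;z)$ does not depend on $z$, by \eqref{eq:Nid}. It equals $\sigma$ by \eqref{eq:Ninf}. The $N_j$ are linear combinations of $N(2;\cdot) - \sigma$ and $N(3;\cdot) - \sigma$, which are bounded by \eqref{eq:NF}.

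It remains to show that $G_0(z) = X(z) - \im \kappa N(v;z)$, the residue of $G$ at $v$, vanishes. The identity $(\lambda-v) \pt_z N = [X,N]$ shows that $G_0$ commutes with $N(v;z)$. Both matrices are traceless and $N(v;z)^2 = I$. So $G_0(z) = \gamma(z) N(v;z)$ with a holomorphic scalar $\gamma$.

Since $\pt_z M = GM$ and $M = I$ at $z=a$, the function $M$ is also holomorphic in $\lambda$ away from $v$ and the $\lambda_j$. By (C), it has at most a simple pole at $v$, with a residue $S(z,a)$ that is holomorphic in $z$. The terms of order $(\lambda-v)^{-2}$ in $\pt_z M = GM$ give $G_0(z) S(z,a) = 0$. If $\gamma \not\equiv 0$, this forces $S \equiv 0$. But then $G_0(a) = \pt_z S(z,a)|_{z=a} = 0$ for all $a$, a contradiction. Hence $G_0 \equiv 0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small} (ii)}
We write
$$
N = \begin{pmatrix} n & p \\ q & -n \end{pmatrix}, \qquad n^2 + pq = 1, \qquad k_j = \frac{\omega}{\lambda_j - v},
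$$
so that $k_1>0>k_2$. A subscript $0$ denotes the value at $\lambda=v$.

\subsubsection*{Case 1: $n \equiv 1$}
Then $p \equiv 0$ or $q \equiv 0$. Suppose that $q \equiv 0$. Lemma \ref{lem:rat} gives $A' = \im \kappa p_0 E_{12}$, and the equation $(\lambda-v) \pt_z N = [X,N]$ becomes $(\lambda-v) p' = \im \omega (p - p_0)$. So the residue of $p$ at $\lambda_j$ is a multiple of $e^{\im k_j z}$. It is bounded on $\C_+$, so it vanishes for $j=2$. Hence $Q_3$ is constant, and $Z$ is constant or of the form $Z_0 + Z_1 e^{\im k_1 x}$. Since $|Z|$ is constant, $Z_0 Z_1 = 0$. If $p \equiv 0$, we argue in the same way with $(\lambda-v) q' = -\im \omega (q - q_0)$.

Thus $\QB$ is a constant or a plane wave. As noted after Lemma \ref{lem:two}, it then equals $-\eB$ or has the form \eqref{eq:two}.

\subsubsection*{Case 2: $n \not\equiv 1$}
As $\lambda \to \infty$ we have $n \to 1$ and $1-n^2 = pq = O(\lambda^{-2})$. So both poles are present, and
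$$
n = 1 + \frac{2 r(z)}{\Lambda}, \qquad \Lambda = (\lambda - \lambda_1)(\lambda - \lambda_2),
$$
with a holomorphic function $r \not\equiv 0$. Since $A_{11}' = \im \kappa (n_0 - 1)$, the function $Q_3$ is not constant. Define
$$
\alpha = \frac{p}{1-n} = -\frac{\Lambda p}{2r}, \qquad \beta = \frac{q}{n-1} = \frac{\Lambda q}{2r}.
$$
These are polynomials of degree at most one in $\lambda$, with coefficients meromorphic in $z \in \C_+$. The vectors $(\alpha,1)^T$ and $(1,\beta)^T$ are eigenvectors of $N$ with eigenvalues $1$ and $-1$, and
\be \label{eq:ab}
\alpha \beta = \frac{n+1}{n-1} = 1 + \frac{\Lambda}{r}.
\ee
Comparing leading coefficients in $\lambda$, we get $(\alpha - \alpha_0)(\beta - \beta_0) = (\lambda-v)^2/r$.

By \eqref{eq:Ntrans}, the line spanned by $(\alpha,1)^T$ is transported by $\Psi$. Using Lemma \ref{lem:rat} and then \eqref{eq:ab} at $\lambda=v$, we find
$$
(\lambda - v) \alpha' = \im \kappa \big( p_0 + 2 n_0 \alpha - q_0 \alpha^2 \big) = \frac{\im \omega r}{\Lambda_0} (\alpha - \alpha_0)(1 - \beta_0 \alpha).
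$$
This identity is polynomial in $\lambda$, so it also holds at $\lambda = \lambda_j$. There $\alpha \beta = 1$, and hence $1 - \beta_0 \alpha = \alpha (\beta - \beta_0)$. The equation becomes $\alpha' = \im \omega (\lambda_j - v) \alpha/\Lambda_0$. Since $\Lambda_0 = (\lambda_1 - v)(\lambda_2 - v)$, we conclude that
$$
\alpha(\lambda_1;z) = \gamma_1 e^{\im k_2 z}, \qquad \alpha(\lambda_2;z) = \gamma_2 e^{\im k_1 z}, \qquad \beta(\lambda_j;z) = 1/\alpha(\lambda_j;z),
$$
with non-zero constants $\gamma_j$. By linear interpolation in $\lambda$, we obtain for every $\lambda$ that
\be \label{eq:span}
\alpha(\lambda;\cdot) \in \mathrm{span} \{ e^{\im k_1 z}, e^{\im k_2 z} \}, \qquad \beta(\lambda;\cdot) \in \mathrm{span} \{ e^{-\im k_1 z}, e^{-\im k_2 z} \}.
\ee
In particular $\alpha$, $\beta$ and $1/r$ are entire in $z$. So $X = \im \kappa N(v;\cdot)$ is meromorphic on $\C$. It is bounded on $\C_+$, so it has no real poles. Therefore $\QB$ is real analytic.

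It remains to recover $\QB$ from $\alpha$ and $\beta$. Let $\lambda>1$. By \eqref{eq:NF}, the vectors $F^{-1} (\alpha,1)^T$ and $F^{-1} (1,\beta)^T$ are eigenvectors of the Hermitian matrix $\Sigma$ for different eigenvalues. So they are orthogonal. Passing to the boundary and using \eqref{eq:fact}, we get
$$
(1, \overline{\beta}) \, (\lambda - U) \, (\alpha, 1)^T = 0 \quad \mbox{on $\R$}.
$$
The left side is a polynomial in the real variable $\lambda$, so we may set $\lambda=-1$. Away from the isolated points where $\QB = -\eB$, we have $I + U = (1+Q_3) (1,\overline{w})^T (1,w)$. Hence
$$
\big( 1 + \overline{\beta(-1;x) \, w(x)} \, \big) \big( \alpha(-1;x) + w(x) \big) = 0.
$$
By analyticity, either $w = -\alpha(-1;\cdot)$ or $1/w = -\beta(-1;\cdot)$ identically. In either case both exponentials in \eqref{eq:span} occur, because $Q_3$ is not constant.

In the second case, Lemma \ref{lem:two} applies to the map $(\overline{Z}, -Q_3)$, whose coordinate is $1/w$. By \eqref{eq:sym}, this map is a solution with the negative frequency $-\omega$, which the lemma excludes. So $w = -\alpha(-1;\cdot)$, and Lemma \ref{lem:two} shows that $w$ has the form \eqref{eq:two}. This completes the proof of Theorem \ref{thm:small}. \hfill $\Box$

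\section{Measurable Profiles}

\subsection{Proof of Theorem \ref{thm:large}}
By \eqref{eq:sym}, we may assume $v \geq 1$ and $\omega \geq 0$. Let $\QB$ be a non-constant measurable weak solution. Then $|\QB^e|<1$, so $v - U^e$ is positive definite in $\C_+$. Let $f = (f_1,f_2)^T = A e_2$, and define
$$
\Xi(z) = \int_\R \big( f(s) - f(z) \big)^* \big( v - U(s) \big) \big( f(s) - f(z) \big) P_z(s) \, ds.
$$
By \eqref{eq:Gamma}, we have $0 \leq \Xi \leq (v+1) g$. Since $P_z$ is harmonic in $z$, the second formula in \eqref{eq:J} gives
$$
\pt \pb \, \Xi = f'^* (v - U^e) f' + 2 \Re ( f'^* J e_2 ).
$$
By \eqref{eq:point}, $J e_2 = \im \omega f_1 e_1$. So the last term equals $-\omega \, \pt_y |f_1|^2$. On the other hand, $\pt \pb (2y |f_1|^2) = \pt_y |f_1|^2 + 2y |f_1'|^2$. Hence the non-negative function $h = \Xi + 2 \omega y |f_1|^2$ satisfies
\be \label{eq:sub}
\pt \pb h = f'^* (v - U^e) f' + 2 \omega y |f_1'|^2 \geq 0.
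\ee

If $\omega>0$, then $|f_1| \leq |J|/\omega \lesssim 1/y$. Together with $|f_1'| \lesssim 1/y$, this gives $|f_1| \lesssim 1 + |\log y|$ for $y \leq 1$, uniformly in $x$. Thus, for all $\omega \geq 0$, the function $h$ is bounded and $h(x+\im \eps) \to 0$ for a.\,e.~$x$ as $\eps \to 0^+$. Since $h$ is bounded and subharmonic,
$$
h(z + \im \eps) \leq \int_\R h(s + \im \eps) P_z(s) \, ds \to 0.
$$
Therefore $h \equiv 0$. This gives $\omega f_1 \equiv 0$ and, by \eqref{eq:sub}, $f' \equiv 0$.

Since $\tr A = 0$, it follows that $A' = A_{21}' E_{21}$. So $Q_3$ is a constant $c$ with $|c|<1$, and $\Gamma$ is diagonal. The $(2,1)$-entry of \eqref{eq:point} now reads
$$
(c+v) A_{21}' = \im \omega A_{21}, \qquad \mbox{where $c+v>0$}.
$$
If $\omega=0$, then $A$ is constant, a contradiction. If $\omega>0$, then $A_{12} = f_1 = 0$, and $Z = \overline{A_{21}}$ is a multiple of $e^{\im k x}$ with $k = -\omega/(c+v)$. So $\QB$ is a plane wave with $|k|c = vk+\omega$. \hfill $\Box$

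\subsection{Proof of Theorem \ref{thm:spiral}}
For $\QB = (\sgn x) \, \eB$ and $v=0$, every term in \eqref{eq:weak} vanishes. By \eqref{eq:sym}, it remains to treat $0<v<1$.

Given $T>0$, put $b = 2T/\pi$. The coordinates $s + \im \theta = b (\log z - \im \pi/2)$ map $\C_+$ conformally onto the strip $|\theta|<T$. For constants $\alpha, \beta>0$ consider the bounded maps
\begin{align*}
\QB^e & = \big( \alpha \cosh \theta \; e^{\im s}, \; \beta \theta \big), \\
\boldsymbol{\psi} & = \big( \alpha \beta (\theta \sinh \theta - \cosh \theta) \, e^{\im s}, \; -\tfrac 1 2 \alpha^2 (\theta + \sinh \theta \cosh \theta) \big).
\end{align*}
The first is harmonic, so it is the Poisson extension of its boundary values
$$
\QB(x) = \big( \alpha \cosh T \; e^{\im b \log |x|}, \; -\beta T \sgn x \big).
$$
Direct differentiation gives $\pt_s \boldsymbol{\psi} = \QB^e \wedge \pt_\theta \QB^e$ and $\pt_\theta \boldsymbol{\psi} = -\QB^e \wedge \pt_s \QB^e$. This system is conformally invariant, so $\pt_x \boldsymbol{\psi} = \QB^e \wedge \pt_y \QB^e$. For $\omega=0$, the left side of \eqref{eq:weak} is therefore $-\pt_x (\boldsymbol{\psi} + v \QB^e)$.

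By dominated convergence, $\QB$ is a weak solution with values in $\Ss^2$ if $\boldsymbol{\psi} + v \QB^e = 0$ and $|\QB^e| = 1$ for $\theta = \pm T$. With $m = 1 - T \tanh T$, these conditions read
$$
v = \beta m, \qquad \alpha^2 (T + \sinh T \cosh T) = 2 v \beta T, \qquad \alpha^2 \cosh^2 T + \beta^2 T^2 = 1.
$$
Let $T_0$ be the positive zero of $m$. For $0<T<T_0$ the system has a solution with $\alpha, \beta>0$ and
$$
v = m \left( T^2 + \frac{2 m T \cosh^2 T}{T + \sinh T \cosh T} \right)^{-1/2}.
$$
This continuous function of $T$ tends to $1$ as $T \to 0^+$ and to $0$ as $T \to T_0^-$. So it takes every value in $(0,1)$, and the theorem follows with $c = -\beta T$. \hfill $\Box$

\appendix

\section{Regularity Theory} \label{sec:reg}

\subsection{From Vanishing Mean Oscillation to Locally Finite Energy}
Let $\QB \in \VMO(\R;\Ss^2)$. We first recall the standard fact that
\be \label{eq:gVMO}
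g(x + \im y) \to 0 \quad \mbox{as $y \to 0^+$, locally uniformly in $x$}.
\ee
Indeed, $g(z) \leq \int |\QB - \mathbf{a}|^2 P_z \, ds$ for every $\mathbf{a} \in \R^3$. Take for $\mathbf{a}$ the mean of $\QB$ over $(x-Ly, x+Ly)$. Then $g(z) \lesssim L \eps + 1/L$, where $\eps$ is the mean oscillation over this interval. Now let $y \to 0^+$ and then $L \to \infty$.

\begin{prop} \label{prop:reg}
If $|v|<1$ and $\QB \in \VMO$ is a weak solution of \eqref{eq:P}, then $\QB \in H^{1/2}_\loc$.
\end{prop}

\begin{proof}
By translation invariance it suffices to work near $x=0$. Let $\mathcal{R} = (-3,3) \times (0,\delta)$. By \eqref{eq:gVMO}, we have $|\QB^e| \geq (1+|v|)/2$ on $\mathcal{R}$ if $\delta$ is small. There $U^e - v$ has a uniformly bounded inverse, so \eqref{eq:J} and \eqref{eq:point} give
$$
|A'|^2 \leq K \big( |\pt \Gamma|^2 + |A|^2 \big) \quad \mbox{on $\mathcal{R}$},
$$
where $K$ depends only on $v$ and $\omega$. Decrease $\delta$ so that $2Kg \leq 1$ on $\mathcal{R}$. By \eqref{eq:Gamma},
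\begin{align*}
\pt \pb \big( g + K \tr \Gamma^2 \big) & = -|A'|^2 + 2K |\pt \Gamma|^2 - 2K \tr ( \Gamma A'^* A' ) \\
& \geq (1 - 2Kg) |A'|^2 - 2K |A|^2 \geq -2K |A|^2.
\end{align*}
By \eqref{eq:growth}, $|A|^2 \lesssim y^{-1/2}$ on $\mathcal{R}$. So $g + K \tr \Gamma^2 + C y^{3/2}$ is subharmonic on $\mathcal{R}$ for large $C$. It is continuous on $\overline{\mathcal{R}}$ and vanishes on the bottom side. Hence it is at most a multiple of the harmonic measure of the other three sides. This shows that $g \lesssim y$ for $|x| \leq 2$.

Let $0 \leq \chi \in C_c^\infty(-2,2)$ equal one on $[-1,1]$. Let $0 \leq \zeta_\eps \in C_c^\infty(\eps,\delta)$ equal one on $[2\eps,\delta/2]$, with $|\zeta_\eps''| \lesssim \eps^{-2}$ on $[\eps,2\eps]$ and with $\zeta_\eps$ independent of $\eps$ on $[\delta/2,\delta]$. Since $-\Delta g = 2 |\nabla \QB^e|^2$,
$$
2 \iint \chi(x) \zeta_\eps(y) |\nabla \QB^e|^2 \, dx \, dy = -\iint g \, \Delta (\chi \zeta_\eps) \, dx \, dy \lesssim 1
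$$
uniformly in $\eps$. Thus $\QB^e \in H^1((-1,1) \times (0,\delta/2))$, and its trace lies in $H^{1/2}(-1,1)$.
\end{proof}

\subsection{Products and the Spectral Factor}
Recall that $\mathcal{X} = L^\infty \cap H^{1/2}_\loc$ is an algebra. For $a \in \mathcal{X}$ and $S \in H^{-1/2}_\loc$, the distribution $aS$ is defined by $\langle aS, \varphi \rangle = \langle S, a \varphi \rangle$.

\begin{lemma} \label{lem:calculus}
The following statements hold.
\begin{itemize}
\item[(i)] If $a \in \mathcal{X}$, then its Poisson extension $a_y$ converges to $a$ in $H^{1/2}_\loc$ as $y \to 0^+$. Moreover $\pt_x a_y \to \pt_x a$ and $\Dx a_y \to \Dx a$ in $H^{-1/2}_\loc$.
\item[(ii)] If a finite sum $\sum_j a_j S_j$ with $a_j \in \mathcal{X}$ and $S_j \in H^{-1/2}_\loc$ vanishes, then $\sum_j (b a_j) S_j = 0$ for every $b \in \mathcal{X}$.
\item[(iii)] The Leibniz rule holds for finite products of elements of $\mathcal{X}$.
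\end{itemize}
\end{lemma}

\begin{proof}
For (i), write $a = \chi a + (1-\chi) a$, where the cutoff $\chi$ equals one near a given compact interval. The first part lies in $H^{1/2}(\R)$. The extension of the second part is smooth up to this interval.

For (ii), let $\varphi \in C_c^\infty(\R)$ and test the identity with mollifications $\varphi_\eps$ of $b \varphi$. The functions $a_j \varphi_\eps$ are supported in a fixed compact set, are bounded in $H^{1/2}$, and converge to $a_j b \varphi$ in $L^2$. So they converge weakly in $H^{1/2}$.

For two factors, (iii) follows from (i) by passing to the limit in $\pt_x (a_y b_y) = a_y \pt_x b_y + b_y \pt_x a_y$. The general case follows by induction, using (ii).
\end{proof}

\begin{lemma} \label{lem:Freg}
If $\QB \in H^{1/2}_\loc(\R;\Ss^2)$ and $\lambda>1$, then the entries of the factor $F$ in \eqref{eq:fact} and of its inverse belong to $\mathcal{X}$.
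\end{lemma}

\begin{proof}
For $|h| \leq 1$ write $\delta_h f = f(\cdot + h) - f$. From $(\lambda - U) F = (F^{-1})^*$ we get
$$
(\lambda - U) \, \delta_h F = (\delta_h F^{-1})^* + (\delta_h U) F(\cdot + h).
$$
Let $\chi \in C_c^\infty(\R)$ be real. Multiply by $\chi^2 (\delta_h F)^*$, take the trace and integrate. This gives
$$
(\lambda - 1) \int_\R \chi^2 |\delta_h F|^2 \, dx \leq \Big| \int_\R \chi^2 \Phi_h \, dx \Big| + C \int_\R \chi^2 |\delta_h U| \, |\delta_h F| \, dx,
$$
where $\Phi_h = \tr (\delta_h F^{-1} \, \delta_h F)$. The function $\Phi_h$ is bounded and holomorphic on $\C_+$, and $|\Phi_h| \lesssim h^2/y^2$ by Cauchy's estimates. Choose $\widetilde{\chi} \in C_c^\infty(\C)$ that equals $\sum_{j=0}^2 \frac{(\im y)^j}{j!} \pt_x^j (\chi^2)$ near $\R$. Then $|\pb \widetilde{\chi}| \lesssim y^2$, and Stokes' theorem gives
$$
\Big| \int_\R \chi^2 \Phi_h \, dx \Big| = 2 \, \Big| \iint_{\C_+} \Phi_h \, \pb \widetilde{\chi} \, dx \, dy \Big| \lesssim h^2.
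$$
Hence $\| \chi \delta_h F \|_{L^2}^2 \lesssim \| \chi \delta_h U \|_{L^2}^2 + h^2$. Integrating against $h^{-2} dh$ over $|h| \leq 1$ shows $F \in H^{1/2}_\loc$. Finally, $F^{-1} = F^* (\lambda - U)$ on $\R$.
\end{proof}

\end{document}
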